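\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sV}{\mathsf V}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Absence of Anderson localization of light\\ in impedance-matched media}
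\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Maxwell's equations on $\R^3$ when the permeability is a constant multiple of the permittivity. The coefficients are bounded, uniformly positive, measurable matrices of arbitrary contrast. Micklitz and Altland predicted on field-theoretic grounds that light cannot localize in such media, however strong the disorder. We prove this prediction.

Each helicity sector carries a Fredholm index equal to $\pm2$ at every nonzero frequency. We deduce that in every such medium, and in every frequency interval, semi-uniform localization fails for the eigenfunctions and for the dynamics. For stationary random media, the time-averaged mean square displacement in any frequency window grows at least like $\log T$. The third moment grows at least linearly, with a constant that does not depend on the medium. When the impedance is matched only up to an error $\delta$, waves still spread to distances of order $\delta^{-1/3}$.
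\end{abstract}

\section{Introduction}

Whether disorder can stop the propagation of light in three dimensions has been debated since the work of John and Anderson \cite{John,Anderson}; see \cite{Exp} for a recent experiment. The mathematical theory covers one side of the question. Random perturbations of a periodic medium with a band gap are known to localize electromagnetic waves near the edges of the gap \cite{FK,CHT,KK}. On the other side, we know of no proof of delocalization, at any nonzero frequency, for a Maxwell operator with independent disorder throughout $\R^3$.

This paper gives such a proof, at all frequencies and all disorder strengths, for media whose impedance is constant.

\medskip
{\bf Matched media.} Let $\varepsilon(x)$ and $\mu(x)$ be the permittivity and the permeability. The medium is called impedance-matched, or dual, when $\mu=Z^2\varepsilon$ for a constant $Z>0$. The refractive index remains arbitrary, so that waves may be strongly scattered and trapped in resonators for long times. What matching provides is the conservation of helicity \cite{BB}.

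Micklitz and Altland \cite{MA} derived a replica sigma model for this problem and found a Chern--Simons term in each helicity sector. By analogy with the surface of a four-dimensional topological insulator, they predicted that matched media do not localize light, even at strong disorder, where their derivation is no longer controlled. They also predicted that the protection persists up to a large length scale when helicity is weakly broken. We prove both statements for bounded, uniformly positive coefficients.

\medskip
{\bf Earlier results on delocalization.} For the scalar Anderson model on $\Z^d$, $d\geq3$, absolutely continuous spectrum at weak disorder is obtained in the recent preprint \cite{OAI}. Topological arguments have a longer history. In two-dimensional quantum Hall systems and Chern insulators, they give at least one delocalized energy between two plateaus \cite{BES,AG,GKS,PRR}. They also rule out the Aizenman--Molchanov bound for boundary states of lattice topological insulators \cite[Section 6.6]{PSbook}. In geometry, a nonzero odd index prevents spectral gaps of Dirac-type operators \cite{Roe}, and the signature operator, which contains the curl, has an index theory for Lipschitz structures \cite{Hilsum}. The absence of band gaps in matched media, which we obtain along the way, is close to these last results. It does not exclude localization, since localized spectrum may fill intervals.

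The Maxwell operator is not given as the boundary of a gapped system. It is not elliptic, and for rough coefficients it has no symbolic calculus. We therefore construct the invariants directly, using only functions of the operator that are constant near zero frequency, and then convert them into bounds on transport.

\medskip
{\bf Index and transport.} The operators are introduced in section \ref{sec:model}. In section \ref{sec:index}, we pair them with the direction field $(x-a)/|x-a|$, as is done for odd Chern numbers in \cite{PS}, and find the index $\pm2$ in every matched medium.

Section \ref{sec:fixed} concerns a single medium, with no statistical assumption. In any frequency window, we show that the number of modes whose direction from $a$ has changed by a fixed angle grows at least linearly in time, in the mean. This excludes semi-uniform localization (Theorem \ref{thm:noloc}). The bound is stable under a small impedance mismatch (Theorem \ref{thm:count}).

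Section \ref{sec:random} concerns stationary media. Theorem \ref{thm:moments} shows that the time-averaged second and third moments of the displacement are at least of order $\log T$ and $T$, respectively. The localization length defined by the mean square displacement, as in \cite{BES}, is thus infinite in every frequency interval. No independence, mixing or Wegner estimate is needed.

All these results concern localization estimates and transport. We do not determine the spectral type.

\section{Maxwell Hamiltonians}\label{sec:model}

A \emph{medium} is a pair of measurable fields $\varepsilon,\mu$ of Hermitian $3\times3$ matrices on $\R^3$ such that $0<c_-\leq\varepsilon,\mu\leq c_+$. Set $W=\varepsilon\oplus\mu$ and $\psi=W^{1/2}(\bE,\bH)$. The equations $\varepsilon\partial_t\bE=\curl\bH$ and $\mu\partial_t\bH=-\curl\bE$ become $i\partial_t\psi=M\psi$, where
\[
 M=W^{-1/2}DW^{-1/2},\qquad D=\begin{pmatrix}0&i\curl\\-i\curl&0\end{pmatrix}.
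\]
The operator $M$ is self-adjoint in $L^2(\R^3;\C^6)$ on the domain $W^{1/2}(H(\curl)\oplus H(\curl))$. We write $R(z)=(M-z)^{-1}$, always with $z=\omega+i\eta$ and $\eta>0$. For $m\in\Z^3$, let $Q_m=m+[0,1)^3$ and let $\one_m$ be its indicator function.

\medskip
{\bf Helicity sectors.} Our structural assumption is the following.

\begin{hypothesis}\label{hyp:match}
There is a constant $Z>0$ such that $\mu=Z^2\varepsilon$. Such a medium is called \emph{matched}.
\end{hypothesis}

For a matched medium, set $n=Z\varepsilon$ and $h=n^{-1/2}\curl n^{-1/2}$. The isometries $J_\pm\phi=2^{-1/2}(\phi,\mp i\phi)$ have complementary orthogonal ranges and satisfy $MJ_\pm=\pm J_\pm h$. Thus $M$ is equivalent to $h\oplus(-h)$ and
\begin{equation}\label{eq:helicity}
 f(h)=J_+^*f(M)J_+.
\end{equation}
Since $M$ anticommutes with $1\oplus(-1)$, it is enough to consider positive frequencies.

\medskip
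{\bf Local estimates.} We need three properties of general media. The first is a quantitative form of local compactness for Maxwell's equations; compare \cite{Weber}.

\begin{lemma}\label{lem:basic}
The following bounds hold uniformly over media with given $c_\pm$.
\begin{enumerate}
\item[(i)] If $f$ is a bounded Borel function vanishing outside $(0,\Lambda]$, then $\|\one_mf(M)\|_{\rm HS}\leq C_\Lambda\|f\|_\infty$.
\item[(ii)] If $f\in C_c^\infty(\R)$ and $\varphi$ is bounded and Lipschitz, then $\|[\varphi,f(M)]\|\leq C_f\|\nabla\varphi\|_\infty$.
\item[(iii)] For two media, $\|R(z)-R'(z)\|\leq C|z|\eta^{-2}\|W-W'\|_\infty$. Hence $W\mapsto f(M)$ is uniformly norm continuous for each $f\in C_0(\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P=\one_{(0,\Lambda]}(M)$ and $\psi=W^{1/2}(\bE,\bH)\in{\rm Ran}\,P$. The kernel of $M$ contains $W^{1/2}(\nabla\varphi_1,\nabla\varphi_2)$ for all test functions $\varphi_1,\varphi_2$. Therefore $\dv(\varepsilon\bE)=\dv(\mu\bH)=0$. Also, $|\curl\bE|\leq C|M\psi|$ pointwise.

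Let $Q$ be a cube and $Q'$ the concentric open cube of twice the side. Take $\varphi\in C_c^\infty(Q')$ equal to $1$ on $Q$. Regard $Q'$ as a torus and decompose $\varphi\bE=w+\nabla q$, with $\dv w=0$ and $q$ of mean zero. Put $p=\dv(\varphi\varepsilon\bE)=\nabla\varphi\cdot\varepsilon\bE$. Since $\curl w=\curl(\varphi\bE)$,
\[
 \|w\|_{H^1}+\|p\|_{L^2}\leq C\big(\|\one_{Q'}\psi\|+\|\one_{Q'}M\psi\|\big).
\]
On the other hand, $c_-\|\nabla q\|^2\leq(\nabla q,\varepsilon\nabla q)=-(q,p)-(\nabla q,\varepsilon w)$, so that
\[
 \|\one_Q\bE\|\leq C\big(\|w\|_{L^2}+\|p\|_{H^{-1}}\big).
\]
The same estimates hold for $\bH$. On a three-dimensional torus, the embeddings $H^1\subset L^2\subset H^{-1}$ belong to the Schatten class $S_4$. We conclude that $\|\one_Q\psi\|\leq\|K(\one_{Q'}\psi,\one_{Q'}M\psi)\|$ for a linear operator $K$ with $\|K\|_{S_4}\leq C$. By the min-max principle and H\"older's inequality,
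\[
 \|\one_QP\|_{S_4}\leq C(1+\Lambda),\qquad \|\one_QP\|_{\rm HS}\leq C(1+\Lambda)\|\one_{Q'}P\|_{S_4}.
\]
Applying the first bound to $Q'$ and inserting it in the second proves (i).

(ii) The commutator $[M,\varphi]$ is multiplication by a matrix of norm at most $C|\nabla\varphi|$. Duhamel's formula gives $\|[\varphi,e^{-itM}]\|\leq C|t|\|\nabla\varphi\|_\infty$, which we integrate against the Fourier transform of $f$.

(iii) We have $R(z)=W^{1/2}(D-zW)^{-1}W^{1/2}$ and $\|(D-zW)^{-1}\|\leq(c_-\eta)^{-1}$. The bound follows from the resolvent identity and $\|W^{1/2}-W'^{1/2}\|_\infty\leq C\|W-W'\|_\infty$. The last statement follows by the Stone--Weierstrass theorem.
\end{proof}

By (i), these operators $f(M)$ have locally square integrable kernels. For a kernel $B(x,y)$, we denote by $|B(x,y)|$ the Frobenius norm.

\medskip
{\bf Wave packets.} Throughout the paper, a \emph{filter} is a real, nonzero function $\chi\in C_c^\infty(0,\infty)$. We define
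\[
 K_t=e^{-itM}\chi(M),\qquad \langle F\rangle_T=\frac1T\int_0^\infty e^{-t/T}F(t)\,dt .
\]
The integral of $|K_t(x,y)|^2$ over $x\in O'$ and $y\in O$ is the filtered energy found in $O'$ at time $t$, summed over an orthonormal basis of initial fields in $O$. In this sense it counts the modes that move from $O$ to $O'$.

\section{Index and winding number}\label{sec:index}

Call a function $u:\R\to\C$ \emph{admissible} if $u-1\in C_c^\infty(0,\infty)$, if $u$ has no zero, and if its winding number around the origin is $\pm1$. We attach two invariants to the invertible operator $u(h)$. The first is defined for a single medium and the second for a stationary ensemble. Both are computed by deformation to the vacuum.

\subsection{Fredholm index of a matched medium}

Fix $a\in\R^3$. With $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ the Pauli matrices, set
\[
 e_a(x)=\frac{x-a}{|x-a|},\qquad \Pi_a(x)=\frac12\big(1+\sigma\cdot e_a(x)\big).
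\]
Then $\Pi_a$ is an orthogonal projection on $L^2(\R^3;\C^3)\otimes\C^2$. We identify an operator $A$ on $L^2(\R^3;\C^3)$ with $A\otimes1$. Let $\cA_a$ be the $C^*$-algebra of those $A$ for which $[\Pi_a,A]$ is compact. For invertible $A\in\cA_a$, the operator $\Pi_aA\Pi_a$ is Fredholm on the range of $\Pi_a$. Its index, denoted by $\Ind_aA$, is constant along norm continuous paths of invertible elements of $\cA_a$.

For any medium,
\begin{equation}\label{eq:inA}
 J_+^*f(M)J_+\in\cA_a\qquad\text{for all } f\in C_c^\infty(0,\infty).
\end{equation}
Indeed, let $\Pi^r$ be defined as $\Pi_a$ with $|x-a|$ replaced by $\max(|x-a|,r)$. The difference $\Pi_a-\Pi^r$ has compact support, so its commutator with $f(M)$ is compact by Lemma \ref{lem:basic}(i). By Lemma \ref{lem:basic}(ii), $\|[\Pi^r,f(M)]\|\leq C/r$. Letting $r\to\infty$ gives \eqref{eq:inA}.

We shall use the Toeplitz form of the Atiyah--Singer theorem on $\T^3=\R^3/2\pi\Z^3$ \cite{BD}; see also \cite{PS}. Let $c=(\frac12,\frac12,\frac12)$ and let $\Pi'$ be the positive spectral projection of the Dirac operator $\sigma\cdot(i\nabla_k+c)$. For a smooth unitary matrix function $U$ on $\T^3$, the theorem states that the index of $\Pi'U\Pi'$ on the range of $\Pi'$ is, up to a sign convention,
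\begin{equation}\label{eq:deg}
 \deg U=\frac1{24\pi^2}\int\tr(U^{-1}dU)^3 .
\end{equation}

\begin{theorem}\label{thm:index}
For every matched medium, every admissible $u$ and every $a\in\R^3$, we have $|\Ind_au(h)|=2$.
\end{theorem}

\begin{proof}
\emph{Deformation.} Let $h_s$ correspond to $n_s=1-s+sn$ for $0\leq s\leq1$. By Lemma \ref{lem:basic}(iii) and \eqref{eq:inA}, $u(h_s)$ is a continuous path of invertible elements of $\cA_a$. We may therefore assume that $h=\curl$.

Write $u=e^\ell$, with $\ell$ smooth, equal to $0$ near $(-\infty,0]$ and to $\pm2\pi i$ near $+\infty$. Interpolate linearly between $\ell$ and $i\theta$, where $\theta$ is smooth and real, equal to $0$ on $(-\infty,1]$ and to $\pm2\pi$ on $[2,\infty)$. The exponentials remain admissible, so we may assume that $u=e^{i\theta}$. Then $A=u(\curl)$ is the Fourier multiplier
\[
 U(k)=1+\big(e^{i\theta(|k|)}-1\big)P(k),
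\]
where $P(k)$ projects onto the eigenspace of $ik\times{}$ for the eigenvalue $|k|$. Since $U=1$ for $|k|\geq2$, its restriction to $[-\pi,\pi]^3$ is a smooth function on $\T^3$.

\emph{Degree.} In spherical coordinates $(r,\vartheta,\phi)$, the range of $P$ is spanned by $v=(e_\vartheta+ie_\phi)/\sqrt2$. We find $(v,dv)=-i\cos\vartheta\,d\phi$, and hence $\tr(P\,dP\wedge dP)=i\sin\vartheta\,d\vartheta\wedge d\phi$. The form $dP$ is off-diagonal with respect to $P$, so $U^{-1}dP\,U^{-1}=e^{-i\theta}dP$. It follows that
\[
 \tr(U^{-1}dU)^3=6i\,\theta'(r)\big(\cos\theta(r)-1\big)\,dr\wedge\tr(P\,dP\wedge dP).
\]
The integral equals $(\mp12\pi i)(4\pi i)=\pm48\pi^2$. Thus $|\deg U|=2$.

\emph{Reduction to the torus.} For $x\in Q_m$, put $\Pi'(x)=\frac12(1+\sigma\cdot(m+c)/|m+c|)$. The function $\Pi_a-\Pi'$ tends to $0$ at infinity, so its products with $A-1$ are compact. Hence $1+\Pi_a(A-1)\Pi_a$ and $1+\Pi'(A-1)\Pi'$ have the same index.

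Apply the Bloch transform $\psi\mapsto\sum_me^{-ik\cdot m}\psi(m+y)$, with $k\in[-\pi,\pi]^3$ and $y\in Q_0$. It maps $\Pi'$ to the spectral projection introduced before \eqref{eq:deg}. It maps $A$ to the member $s=1$ of the family
\[
 A_s(k)=1+(U(k)-1)\otimes|p_{sk}\rangle\langle p_{sk}|,\qquad p_k(y)=e^{ik\cdot y}\in L^2(Q_0).
\]
This is a norm continuous family of unitary operators. Each $A_s-1$ is a norm limit of finite sums of lattice shifts tensored with finite rank operators, and so has a compact commutator with $\Pi'$. The index is therefore independent of $s$. Finally, $A_0$ acts as $U(k)$ on functions constant in $y$ and as the identity on their orthogonal complement. The result follows from \eqref{eq:deg}.
\end{proof}

\subsection{Winding number of a stationary medium}

\begin{hypothesis}\label{hyp:stat}
The coefficients are jointly measurable random fields with deterministic bounds $c_\pm$. Their translations by $\Z^3$ are implemented by a measure preserving action on the probability space.
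\end{hypothesis}

We assume Hypotheses \ref{hyp:match} and \ref{hyp:stat} in this subsection, with $Z$ deterministic. An example is $\varepsilon=\mu=\sum_m\xi_m\one_m$, where the $\xi_m$ are independent and identically distributed in $[c_-,c_+]$.

Let $\cN$ be the von Neumann algebra of essentially bounded, covariant random operators on $L^2(\R^3;\C^3)$. It carries the normal semifinite trace per unit volume, $\tau(B^*B)=\E\|B\one_0\|^2_{\rm HS}$; see \cite{LPV}. The norms $\|B\|_p=\tau(|B|^p)^{1/p}$ satisfy H\"older's inequality \cite{FaK}. We keep $\|B\|$ for the operator norm.

With $X$ the position operator, define
\[
 \partial_jB=\frac{\partial}{\partial\xi_j}\Big|_{\xi=0}e^{i\xi\cdot X}Be^{-i\xi\cdot X}
\]
when the derivative exists in operator norm. It multiplies kernels by $i(x_j-y_j)$. Hence $\tau((\partial_jB)B')=-\tau(B\,\partial_jB')$ when the four operators involved are in $L^2(\tau)$.

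Let $\cS$ consist of the $B\in\cN$ for which $\xi\mapsto e^{i\xi\cdot X}Be^{-i\xi\cdot X}$ is $C^2$ in norm and $B,\partial_jB,\partial_i\partial_jB\in L^2(\tau)$. By the Leibniz rule, $\cS$ is an algebra, and if $A\in1+\cS$ is invertible in $\cN$, then $A^{-1}\in1+\cS$.

We have $e^{i\xi\cdot X}he^{-i\xi\cdot X}=h+\xi\cdot V$, where the $V_j$ are bounded Hermitian multiplication operators. For $f\in C_c^\infty(0,\infty)$, Duhamel's formula shows that $f(h+\xi\cdot V)$ is smooth in norm. Choose $\tilde f\in C_c^\infty(0,\infty)$ equal to $1$ on $\supp f$ and write $f(h)=f(h)\tilde f(h)\tilde f(h)$. Each term of a derivative of order at most two retains an undifferentiated factor, which is in $L^2(\tau)$ by Lemma \ref{lem:basic}(i). Thus $f(h)\in\cS$.

\begin{theorem}\label{thm:wind}
For every admissible $u$,
\[
 \sum_{j=1}^3\|\partial_ju(h)\|_3^3\geq\frac3\pi\,\inf|u|^3 .
\]
\end{theorem}

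\begin{proof}
For invertible $A\in1+\cS$, consider the odd Chern number of \cite{PS}, without its normalization:
\[
 \cW(A)=\sum_{i,j,k}\epsilon_{ijk}\,\tau(\Theta_i\Theta_j\Theta_k),\qquad\Theta_j=A^{-1}\partial_jA .
\]
Here $\epsilon_{ijk}$ is the antisymmetric symbol. We recall why $\cW$ is a homotopy invariant. Along a line segment of invertible elements of $1+\cS$, set $\beta=A^{-1}\dot A$. Then $\dot\Theta_i=\partial_i\beta+[\Theta_i,\beta]$ and
\[
 \dot\cW=3\sum\epsilon_{ijk}\,\tau\big((\partial_i\beta+[\Theta_i,\beta])\Theta_j\Theta_k\big).
\]
The commutator terms cancel by cyclicity. The other terms vanish after integration by parts, because $\Theta_j\Theta_k=-(\partial_jA^{-1})(\partial_kA)$ gives $\sum\epsilon_{ijk}\partial_i(\Theta_j\Theta_k)=0$. By polygonal approximation, $\cW$ is constant along every norm continuous path of invertible elements of $1+\cS$.

The first step in the proof of Theorem \ref{thm:index} provides such a path from $u(h)$ to the multiplier $U(k)$. For Fourier multipliers, $\tau=(2\pi)^{-3}\int dk\,\tr$ and $\partial_j=-\partial/\partial k_j$. Therefore $|\cW(u(h))|=48\pi^2(2\pi)^{-3}=6/\pi$. H\"older's inequality gives $|\cW(A)|\leq6\|A^{-1}\|^3\prod_j\|\partial_jA\|_3$, and we conclude by the inequality of arithmetic and geometric means.
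\end{proof}

\section{Transport in a fixed medium}\label{sec:fixed}

\subsection{Counting displaced modes}

Fix once and for all $\varphi_0\in C_c^\infty(\R^3;[0,1])$ equal to $1$ on the unit ball, and write
\[
 \tfrac12\varphi_0(\zeta)\,\sigma\cdot\zeta=\int_{\R^3}\Phi(\xi)e^{i\xi\cdot\zeta}d\xi,\qquad \kappa=\Big(1+8\int\|\Phi(\xi)\|d\xi\Big)^{-1}.
\]
Note that $\int\Phi=0$ and that $\kappa$ is an absolute constant. Define
\[
 \Gamma_a=\{(x,y):|e_a(x)-e_a(y)|\geq\kappa\},\qquad N_a(B)=\iint_{\Gamma_a}|B(x,y)|^2dx\,dy .
\]
Thus $N_a(K_t)$ counts the modes whose direction, as seen from $a$, has changed by at least $\kappa$. Since $|e_a(x)-e_a(y)|\leq2|x-y|/|y-a|$, we have
\begin{equation}\label{eq:cone}
 |x-y|\geq\frac\kappa2|y-a|\qquad\text{on }\Gamma_a .
\end{equation}

A nonzero index produces a fully transmitted vector, and hence a lower bound on a Hilbert--Schmidt norm. This is how edge conductances are bounded in \cite{Bal}. In three dimensions, $[\Pi_a,A]$ need not be Hilbert--Schmidt, so we first remove its small-angle part in operator norm.

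\begin{lemma}\label{lem:count}
Let $A=1+B\in\cA_a$ be invertible, where $B$ has a locally square integrable kernel. If $\|A\|\leq2$, $\|A^{-1}\|\leq2$ and $\Ind_aA\neq0$, then $N_a(B)\geq1/32$.
\end{lemma}

\begin{proof}
There is a unit vector $\psi=\Pi_a\psi$ with $\Pi_aA\psi=0$ or $\Pi_aA^*\psi=0$. In the first case $[\Pi_a,A]\psi=-A\psi$, and in the second the same holds for $A^*$. Hence $\|[\Pi_a,A]\|\geq\frac12$. The operator
\[
 S=\kappa\int\big(e^{i\xi\cdot e_a/\kappa}Ae^{-i\xi\cdot e_a/\kappa}\big)\otimes\Phi(\xi)\,d\xi
\]
has norm at most $\frac14$. Since $\int\Phi=0$, we may replace $A$ by $B$ in this integral. With $\zeta=e_a(x)-e_a(y)$, the kernel of $[\Pi_a,A]-S$ is therefore
\[
 \tfrac12\big(1-\varphi_0(\zeta/\kappa)\big)\,B(x,y)\otimes\sigma\cdot\zeta .
\]
It vanishes outside $\Gamma_a$, and its squared Frobenius norm is at most $2|B(x,y)|^2$ because $|\zeta|\leq2$. Thus $\frac14\leq\|[\Pi_a,A]-S\|\leq(2N_a(B))^{1/2}$.
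\end{proof}

\subsection{Lower bounds at a fixed frequency and in time}

We now allow a small breaking of helicity. Given a filter $\chi$, we say that a medium has \emph{mismatch at most $\delta$} if there is a matched medium, with operator $M_0$ and resolvent $R_0$, such that
\begin{equation}\label{eq:mismatch}
 \|R(\omega+i\eta)-R_0(\omega+i\eta)\|\leq\delta\eta^{-2}\qquad\text{for }\omega\in\supp\chi,\ 0<\eta\leq1 .
\end{equation}
Matched media have $\delta=0$. By Lemma \ref{lem:basic}(iii), we may take $\delta=C\|\mu-Z^2\varepsilon\|_\infty$ for any constant $Z>0$, with $C=C(c_\pm,Z,\chi)$. For scalar coefficients with a Lipschitz impedance $Z(x)=\sqrt{\mu/\varepsilon}$, we may also take $\delta=\|\nabla\log Z\|_\infty/(2c_-)$. Indeed, with $n=\sqrt{\varepsilon\mu}$,
\[
 \varepsilon^{-1/2}\curl\mu^{-1/2}=n^{-1/2}\curl n^{-1/2}-\frac1{2n}\nabla\log Z\times{}.
\]
The last term is the source of helicity mixing in \cite{MA}.

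To probe a frequency $\omega$ with $\chi(\omega)\neq0$, we use the functions
\begin{equation}\label{eq:u}
 u(\nu)=1+\frac{2i\eta}{\nu-z}\,\frac{\chi(\nu)}{\chi(\omega)},\qquad u_0(\nu)=1+\frac{2i\eta}{\nu-z}=\frac{\nu-\bar z}{\nu-z}.
\end{equation}
The function $u_0$ is unimodular and winds once around the origin. Let $L=\|\chi'\|_\infty$. If $16L\eta\leq|\chi(\omega)|$, then
\begin{equation}\label{eq:close}
 \|u-u_0\|_\infty\leq\frac{2L\eta}{|\chi(\omega)|}\leq\frac18 ,
\end{equation}
so that $u$ is admissible.

\begin{theorem}\label{thm:count}
Let $\chi$ be a filter and consider a medium with mismatch at most $\delta\geq0$. The following hold for every $a\in\R^3$.
\begin{enumerate}
\item[(i)] If $\eta>0$ and $16\delta\leq\eta\leq\min\{1,|\chi(\omega)|/(16L)\}$, then
\[
 \eta^2N_a\big(\chi(M)R(\omega+i\eta)\big)\geq\frac{\chi(\omega)^2}{128}.
\]
\item[(ii)] There is $T_0$, depending only on $\chi$, such that for $T\geq T_0$ with $32\delta T\leq1$,
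\[
 \langle N_a(K_t)\rangle_T\geq\frac{\|\chi\|_{L^2}^2}{128\pi}\,T .
\]
\item[(iii)] There are $c,T_1>0$, depending only on $\chi$ and $c_\pm$, such that for $T\geq T_1$ with $32\delta T\leq1$, the pairs with $|x-y|\geq cT^{1/3}$ contribute at least half of the lower bound in (ii).
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $h$ be the helicity component of $M_0$ and set $A=J_+^*u(M)J_+$. By \eqref{eq:mismatch}, $\|u_0(M)-u_0(M_0)\|\leq2\delta/\eta\leq\frac18$. Together with \eqref{eq:helicity} and \eqref{eq:close}, this shows that both $A$ and $u(h)$ lie within distance $\frac14$ of the unitary operator $u_0(h)$. The segment joining them consists of invertible operators, and it lies in $\cA_a$ by \eqref{eq:inA}. Theorem \ref{thm:index} gives $|\Ind_aA|=2$. Moreover, $\|A\|\leq\frac54$ and $\|A^{-1}\|\leq\frac43$. Compression by $J_+$ does not increase the Frobenius norm of a kernel, so Lemma \ref{lem:count} yields
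\[
 \frac1{32}\leq N_a(A-1)\leq\frac{4\eta^2}{\chi(\omega)^2}N_a\big(\chi(M)R(z)\big).
\]

(ii) Let $\eta=1/(2T)$. We have $\chi(M)R(z)=i\int_0^\infty e^{it\omega-\eta t}K_t\,dt$. Apply Plancherel's theorem with $y$ restricted to bounded sets, and then monotone convergence. Using (i), we obtain for $T\geq1$
\[
 \langle N_a(K_t)\rangle_T=\frac1{2\pi T}\int_\R N_a\big(\chi(M)R(z)\big)d\omega\geq\frac T{64\pi}\int_{|\chi|\geq8L/T}\chi(\omega)^2d\omega .
\]
The last integral is at least $\frac12\|\chi\|^2_{L^2}$ for $T\geq T_0(\chi)$.

(iii) Let $r\geq1$. By \eqref{eq:cone}, pairs in $\Gamma_a$ with $|x-y|<r$ satisfy $|y-a|\leq2r/\kappa$. By Lemma \ref{lem:basic}(i), they contribute at most $Cr^3$ to $N_a(K_t)$, uniformly in $t$. Take $r=cT^{1/3}$ with $c$ small.
\end{proof}

For small $\delta>0$, the choice $T=1/(32\delta)$ shows that a number of modes at least of order $\delta^{-1}$ travel a distance at least of order $\delta^{-1/3}$.

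\subsection{Absence of localization}

We use the notions of semi-uniform localization introduced in \cite{DJLS}, and allow stretched exponential decay. We now state the main result on individual media.

\begin{theorem}\label{thm:noloc}
Consider any matched medium, and let $\alpha>0$ and $0<\gamma\leq1$.
\begin{enumerate}
\item[(i)] There is no filter $\chi$ such that, for every $\beta>0$,
\begin{equation}\label{eq:sudl}
 \sup_{t\geq0}\|\one_mK_t\one_l\|\leq C_\beta\,e^{\beta|l|^\gamma-\alpha|m-l|^\gamma}\qquad(m,l\in\Z^3).
\end{equation}
\item[(ii)] There is no nonempty open interval $I\subset(0,\infty)$ such that the range of $\one_I(M)$ has an orthonormal basis of eigenfunctions $\psi_j$, with centers $x_j\in\Z^3$, satisfying for every $\beta>0$
\begin{equation}\label{eq:sule}
 \|\one_m\psi_j\|\leq C_\beta\,e^{\beta|x_j|^\gamma-\alpha|m-x_j|^\gamma}\qquad\text{for all }j\text{ and }m.
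\end{equation}
\item[(iii)] The spectrum of $M$ is $\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Suppose that \eqref{eq:sudl} holds and let $P=\one_{\supp\chi}(M)$. Since $K_t=PK_tP$, Lemma \ref{lem:basic}(i) bounds the trace norm of $\one_mK_t\one_l$ uniformly. Hence $\|\one_mK_t\one_l\|^2_{\rm HS}\leq C\|\one_mK_t\one_l\|$. If $Q_m\times Q_l$ meets $\Gamma_0$, then $|l|\leq2\kappa^{-1}|m-l|+C$ by \eqref{eq:cone}. Choosing $\beta=\frac\alpha2(\kappa/2)^\gamma$ and setting $d=m-l$, we obtain
\[
 \sup_{t\geq0}N_0(K_t)\leq C\sum_{d\in\Z^3}(1+|d|)^3e^{-\alpha|d|^\gamma/2}<\infty .
\]
This contradicts Theorem \ref{thm:count}(ii) with $\delta=0$.

(ii) Suppose that such a basis exists. Take a filter supported in $I$ and keep only the $\psi_j$ with eigenvalue in $\supp\chi$. For large $r$, \eqref{eq:sule} with $\beta=\alpha/2$ shows that each $\psi_j$ with $|x_j|\leq r$ has at least half of its mass in $\{|x|\leq3r\}$. The number of such $j$ is therefore at most $2\|\one_{|x|\leq3r}P\|^2_{\rm HS}\leq Cr^3$. Thus $\sum_je^{-\beta|x_j|^\gamma}<\infty$ for all $\beta>0$. Now
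\[
 2\beta|x_j|^\gamma\leq-\beta|x_j|^\gamma+3\beta|l|^\gamma+3\beta|l-x_j|^\gamma .
\]
For $\beta\leq\alpha/6$, it follows that
\[
 \|\one_mK_t\one_l\|\leq\|\chi\|_\infty\sum_j\|\one_m\psi_j\|\,\|\one_l\psi_j\|\leq C'_\beta\,e^{3\beta|l|^\gamma-\frac\alpha2|m-l|^\gamma}.
\]
This contradicts (i), applied with $\alpha/2$.

(iii) By (i), $\chi(M)\neq0$ for every filter. The spectrum is closed and symmetric about $0$.
\end{proof}

\section{Transport in random media}\label{sec:random}

Under Hypothesis \ref{hyp:stat}, define the moments of the displacement per unit volume by
\[
 \fm_p(t)=\E\int_{Q_0}dy\int_{\R^3}dx\,|x-y|^p\,|K_t(x,y)|^2 .
\]
Strong dynamical localization on $\supp\chi$ would make all of them bounded in $t$.

The third moment is controlled by averaging Theorem \ref{thm:count} over $a$. The second moment is a borderline case: since the speed of propagation is finite, linear growth of $\fm_3$ only suggests that $\fm_2$ is bounded below by a constant. We shall show that every dyadic time scale makes such a contribution and that these contributions add up.

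\begin{theorem}\label{thm:moments}
Assume Hypothesis \ref{hyp:stat} and let $\chi$ be a filter.
\begin{enumerate}
\item[(i)] If the mismatch is almost surely at most $\delta\geq0$, then
\[
 \langle\fm_3\rangle_T\geq c_0\|\chi\|_{L^2}^2\,T\qquad\text{for }T\geq T_0(\chi),\quad32\delta T\leq1,
\]
where $c_0>0$ is an absolute constant.
\item[(ii)] If the medium is matched, with $Z$ deterministic, then
\[
 \liminf_{T\to\infty}\frac{\langle\fm_2\rangle_T}{\log T}>0 .
\]
\end{enumerate}
\end{theorem}

Since $\fm_0$ is finite and constant in time, (i) and H\"older's inequality give $\langle\fm_p\rangle_T\geq c_pT^{p/3}$ in matched media, for $p\geq3$ and large $T$.

\subsection{Third moment}

By Euclidean invariance and scaling, the set $\{a:(x,y)\in\Gamma_a\}$ has volume $c_\kappa|x-y|^3$. The constant $c_\kappa$ is positive, and it is finite by \eqref{eq:cone}. By stationarity, the expected integral over $a\in Q_0$, $y\in Q_m$ equals that over $a\in Q_{-m}$, $y\in Q_0$. Summing over $m$ gives
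\[
 \E\int_{Q_0}N_a(K_t)\,da=c_\kappa\,\fm_3(t).
\]
Theorem \ref{thm:moments}(i) follows from Theorem \ref{thm:count}(ii), with $c_0=(128\pi c_\kappa)^{-1}$. \qed

\subsection{Mean square displacement}

We prove Theorem \ref{thm:moments}(ii). Constants may now depend on the ensemble and on $\chi$, but not on $t$, $T$, $\eta$ or $k$.

\medskip
{\bf Velocity correlations.} Choose a filter $g$ supported in $\{\chi\neq0\}$, so that $g^2=f\chi$ with $f\in C_c^\infty(0,\infty)$. Put $G=g(h)$ and $\sV_j=GV_jG\in\cN\cap L^2(\tau)$. Let $\cL$ be the self-adjoint generator of the unitary group $e^{it\cL}Y=e^{ith}Ye^{-ith}$ on $L^2(\tau)$. Let $\rho$ be the sum over $j$ of the spectral measures of $\sV_j$ for $\cL$. It is a finite positive measure on $\R$.

By \eqref{eq:helicity}, $\|\partial_j(e^{-ith}\chi(h))\|_2^2\leq\fm_2(t)$. Since $Ge^{-ith}G=f(h)\,e^{-ith}\chi(h)$, the Leibniz rule gives $\|\partial_j(Ge^{-ith}G)\|_2^2\leq C(1+\fm_2(t))$. Duhamel's formula also gives
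\[
 \partial_j(Ge^{-ith}G)=(\partial_jG)e^{-ith}G+Ge^{-ith}\partial_jG-ie^{-ith}\int_0^te^{it'\cL}\sV_j\,dt' .
\]
The first two terms are bounded in $L^2(\tau)$ uniformly in $t$. Therefore
\[
 \int\frac{2-2\cos ts}{s^2}\,d\rho(s)\leq C(1+\fm_2(t)),
\]
where the integrand equals $t^2$ at $s=0$. Taking the time average yields
\begin{equation}\label{eq:kubo}
 \int\frac{d\rho(s)}{s^2+T^{-2}}\leq C\big(1+\langle\fm_2\rangle_T\big).
\end{equation}
It remains to show that the left side grows at least like $\log T$.

\medskip
{\bf The topological constraint at scale $\eta$.} Write $r=(h-\omega-i\eta)^{-1}$. For an operator $F$ depending on $\omega$, define the norm
\[
 \tn F=\Big(\int_\R\|F(\omega)\|_3^3\,d\omega\Big)^{1/3}.
\]
We have $\|\eta r\|\leq1$, $\int rr^*d\omega=\pi/\eta$ and $\|F\|_3^3\leq\|F\|\|F\|_2^2$. Hence, for $Y\in\cN\cap L^2(\tau)$ independent of $\omega$,
\begin{equation}\label{eq:three}
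 \tn{\eta Yr}^3,\ \tn{\eta rY}^3\leq\pi\eta\|Y\|\|Y\|_2^2,\qquad\tn{\eta rYr}^3\leq\pi\eta^{-2}\|Y\|\|Y\|_2^2 .
\end{equation}

Let $I$ be a compact interval of positive length on which $g$ has no zero. Define $u$ by \eqref{eq:u} with $g^2$ in place of $\chi$. For all $\omega\in I$ and all small $\eta$, it is admissible and $|u|\geq\frac78$. We have $u(h)=1+2i\eta g(\omega)^{-2}GrG$ and
\[
 \partial_j(GrG)=(\partial_jG)rG+Gr\,\partial_jG-r\sV_jr .
\]
Integrating Theorem \ref{thm:wind} over $\omega\in I$ gives $\sum_j\tn{\eta\,\partial_j(GrG)}^3\geq c>0$. By \eqref{eq:three}, the first two terms, multiplied by $\eta$, have norm $O(\eta^{1/3})$. So there are $c_1,\eta_0>0$ such that
\begin{equation}\label{eq:lower}
 \sum_j\tn{\eta\,r\sV_jr}\geq c_1\qquad\text{for }0<\eta\leq\eta_0 .
\end{equation}

\medskip
{\bf Dyadic decomposition.} We bound the left side of \eqref{eq:lower} in terms of
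\[
 b(\lambda)=\lambda^{-2}\int e^{-s^2/\lambda^2}d\rho(s).
\]
Let $q(s)=e^{-s^2}$ and $q_1(s)=(q(s)-q(2s))/s$. Both are Schwartz functions, and $q^2\leq q$, $q_1^2\leq Cq$. Fix $j$, set $\lambda_k=2^k\eta$, and define
\[
 Y_0=q(\cL/\eta)\sV_j,\qquad Y_k=\lambda_k^{-1}q_1(\cL/\lambda_k)\sV_j\quad(k\geq1).
\]
By Fourier inversion, these are integrals of $e^{ith}\sV_je^{-ith}$ against Schwartz weights. This gives bounds in operator norm, while the spectral theorem for $\cL$ gives bounds in $L^2(\tau)$:
\begin{equation}\label{eq:Y}
 \|Y_0\|\leq C,\quad\|Y_0\|_2^2\leq\eta^2b(\eta),\qquad\|Y_k\|\leq C\lambda_k^{-1},\quad\|Y_k\|_2^2\leq Cb(\lambda_k).
\end{equation}
The same representation shows that $t\mapsto e^{ith}Y_ke^{-ith}$ is differentiable in norm. Thus $Y_k$ preserves the domain of $h$ and $[h,Y_k]=\cL Y_k$. It follows that
\begin{equation}\label{eq:comm}
 r(\cL Y_k)r=Y_kr-rY_k .
\end{equation}
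Since $\cL Y_k=(q(\cL/\lambda_k)-q(\cL/\lambda_{k-1}))\sV_j$, we have
\[
 \sV_j=Y_0+\sum_{k=1}^N\cL Y_k+\big(1-q(\cL/\lambda_N)\big)\sV_j .
\]
The last term is bounded in operator norm and tends to $0$ in $L^2(\tau)$ as $N\to\infty$. By \eqref{eq:three}, its contribution to $\tn{\eta r\sV_jr}$ tends to $0$. For the other terms, \eqref{eq:three}, \eqref{eq:Y} and \eqref{eq:comm} give
\[
 \tn{\eta rY_0r}^3\leq Cb(\eta),\qquad\tn{\eta r(\cL Y_k)r}^3\leq C2^{-k}b(2^k\eta).
\]
Inserting this in \eqref{eq:lower} and using H\"older's inequality in $k$, we find for $0<\eta\leq\eta_0$
\[
 c_1\leq C\sum_{k\geq0}\big(2^{-k}b(2^k\eta)\big)^{1/3}\leq C\Big(\sum_{k\geq0}2^{-k/2}b(2^k\eta)\Big)^{1/3}.
\]

\medskip
{\bf Summation over scales.} Cube the last inequality and integrate it against $d\eta/\eta$ over $(1/T,\eta_0)$. For some $c>0$, we obtain
\[
 c\log(\eta_0T)\leq\int_{1/T}^\infty b(\lambda)\frac{d\lambda}\lambda=\int\frac{1-e^{-s^2T^2}}{2s^2}\,d\rho(s)\leq\int\frac{d\rho(s)}{s^2+T^{-2}} .
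\]
Together with \eqref{eq:kubo}, this proves Theorem \ref{thm:moments}(ii). \qed

\section{Conclusions}

In vacuum, waves of one helicity define a line bundle of degree $\pm2$ over the sphere of directions. Theorem \ref{thm:index} shows that this integer survives as a Fredholm index in every matched medium, whatever the roughness, anisotropy or contrast of its coefficients. As a result, no frequency interval is semi-uniformly localized (Theorem \ref{thm:noloc}), and in stationary media the mean square displacement diverges in every frequency window (Theorem \ref{thm:moments}). The band edge localization of \cite{FK,CHT,KK} therefore requires a variable impedance, and Theorem \ref{thm:count} bounds from below the distance traveled by waves when the variation is small.

Our estimates are lower bounds that use no independence of the coefficients. For short-range correlated media, one expects diffusion and absolutely continuous spectrum. Neither is proved here, and we do not claim that the exponent in the length $\delta^{-1/3}$ is optimal.

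\end{document}
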